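\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mF}{\mathcal F}
\newcommand{\mE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathsf d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization of stiff inclusions\\ with finite network energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

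\begin{document}
\maketitle

\begin{abstract}
We consider a conducting medium that contains a stationary ergodic family of perfectly conducting inclusions. G\'erard-Varet and Girodroux-Lavigne proved that the effective conductivity is finite when a discrete network energy is finite and the diameter of the inclusions has a second moment. They obtained homogenization under stronger hypotheses, and asked whether the energy condition is enough. We prove homogenization under these two conditions alone. The exponent $2$ is optimal, and a finite effective conductivity does not by itself imply homogenization, even for equal spheres. The proof goes through a necessary and sufficient condition for homogenization, valid for any stationary ergodic closed set in any dimension. We also identify the form of the limits when this condition fails.
\end{abstract}

\section{Introduction}

Stochastic homogenization is well understood for conductivities that are bounded from above and from below. We are concerned with media in which the upper bound is lost. The conductivity is $+\infty$ on a stationary ergodic closed set $F$, whose connected components are called {\em stiff inclusions}, and it is $1$ elsewhere. Given a bounded domain $U$ and a source $f$, the electric potential solves
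\begin{equation}\label{main}
\left\{
\begin{aligned}
-\Delta u^\eps&=f &&\text{in } U\setminus F^\eps,\\
\na u^\eps&=0 &&\text{in } F^\eps,\\
\int_{\pa I^\eps}\pa_\nu u^\eps&=0 &&\text{for each component $I^\eps$ of $F^\eps$},\\
u^\eps&=0 &&\text{on } \pa U,
\end{aligned}
\right.
\end{equation}
where $F^\eps$ is obtained from $\eps F\cap U$ by discarding the inclusions too close to $\pa U$. The expected limit problem is
\begin{equation}\label{target}
-\Div(A^0\na u^0)=(1-\lambda)f\quad\text{in } U,\qquad u^0=0\quad\text{on }\pa U.
\end{equation}
Here $\lambda$ is the volume fraction of $F$, and $A^0$ is the inverse of an effective resistance matrix $B^0$. The matrix $B^0$ is always defined, but it may be singular. So there are two questions: whether $A^0$ is finite, and whether $u^\eps$ converges to $u^0$.

\medskip\noindent
For unit spheres in $\R^3$, Zhikov answered both questions when the logarithm of the distance to the nearest sphere has a finite mean, see \cite[Chapter 8]{JKO}. His proof extends the flux inside the inclusions and then applies a div-curl argument. Duerinckx \cite{D} carried this method over to rigid particles in a Stokes fluid.

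\medskip\noindent
Two later works allow the gaps between inclusions to be arbitrarily thin. G\'erard-Varet and Girodroux-Lavigne \cite{GG} use the network approximation \cite{BKN}, in which the inclusions are the nodes of a graph and the gaps are weighted edges. They show that $A^0$ is finite under a second moment bound on the diameter of the inclusions and a condition (H1), which bounds the energy of the network for affine data. Their homogenization theorem needs more: a condition (H2), which bounds the energy for {\em all} data on the edges, and a moment of high order. They leave open whether (H1) is enough. Duerinckx and Gloria \cite{DG} assume instead that the diameter of the clusters of nearby inclusions has a tail $O(r^{-\kappa})$. For compressible elasticity in $\R^d$, which contains the scalar problem, they define the effective tensor when $\kappa>2$ and prove homogenization when $\kappa>d$. In both works, therefore, the second question costs more than the first in dimension $3$.

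\medskip\noindent
The purpose of this paper is to close this gap for the scalar problem.
\begin{itemize}
\item Condition (H1) and the second moment bound imply homogenization (Theorem \ref{thm_main}). This answers the question of \cite{GG}.
\item For an arbitrary stationary ergodic closed set, homogenization is equivalent to the existence of suitable cut-off functions (Theorem \ref{thm_crit}). They exist, in every dimension, if the diameter of the clusters has a second moment (Theorem \ref{thm_suff}).
\item If $A^0$ is finite, homogenization can only fail through an additional term of order zero in \eqref{target} (Theorem \ref{thm_limits}). It does fail for some well-separated inclusions, and for some clusters of equal spheres, whose diameters have all moments of order $p<2$ (Theorem \ref{thm_counter}).
\end{itemize}

\noindent
We never extend the flux. The usual test function $\varphi+\eps\sum_i\phi_i(\cdot/\eps)\pa_i\varphi$, built from the correctors $\phi_i$, is not constant on the inclusions. But the harmonic coordinates $\Phi^\eps=\id+\eps\phi(\cdot/\eps)$ are constant there, and hence so is $\varphi\circ\Phi^\eps$. The only defect of this function is that it need not vanish on $\pa U$. Condition (H1) serves to repair this defect.

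\medskip\noindent
Several ingredients come from other contexts. Harmonic coordinates are classical, see Kozlov \cite{K}, and composition with them is used in numerical homogenization by Allaire and Brizzi \cite{AB}. For periodic energies without upper bound in the plane, Braides, Briane and Casado-D\'iaz \cite{BBC} avoid multiplication by cut-offs in a related way, by taking extrema of recovery sequences; see also \cite{BC}. Terms of order zero are familiar from perforated domains \cite{CM}, and we identify ours by the method of Dal Maso and Garroni \cite{DMG} and Dal Maso and Toader \cite{DMT}. It is also known that thin, highly conducting fibres can change the form of the limit when the microstructure varies with $\eps$ \cite{BB,CS}. Our examples produce such an effect with one fixed stationary medium of finite effective conductivity.

\medskip\noindent
Section \ref{sec_statements} contains the setting and the statements. In Section \ref{sec_ext}, we convert (H1) into the existence of a stationary extension. The positive results are proved in Section \ref{sec_proofs}. Section \ref{sec_disc} discusses the assumptions and constructs the counterexamples.

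\section{Statements of the main results}\label{sec_statements}

\subsection{Reminder on stationary fields}

Let $d\ge2$ and $Q_N=(-N,N)^d$. Let $(\Omega,\mathcal A,\PP)$ be a probability space with a measurable, measure preserving and ergodic action $(\tau_y)_{y\in\R^d}$. By a {\em stationary closed set} we mean a random closed set such that $F(\tau_y\omega)=F(\omega)-y$. We put $\mF=\{\omega:0\in F(\omega)\}$ and $\lambda=\PP(\mF)$. The inclusion containing $y$ is denoted by $I_{y,F}$. If $y\notin F$, it is empty and has diameter $0$.

A function $G$ on $\Omega$ is identified with its realizations $G(y)=G(\tau_y\omega)$. The Hilbert space $H^1(\Omega)$ consists of the $\phi\in L^2(\Omega)$ whose realizations are in $H^1_{loc}$, with $\na\phi\in L^2(\Omega)^d$. We denote by $L^2_{pot}$ the fields of $L^2(\Omega)^d$ whose realizations are gradients, and by $\mathcal V^2_{sol}$ those which have mean zero and divergence-free realizations. We use two classical facts \cite[Chapter 7]{JKO}:
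\begin{itemize}
\item the orthogonal decomposition $L^2(\Omega)^d=\mathcal V^2_{sol}\oplus L^2_{pot}$;
\item the ergodic theorem: if $G\in L^p(\Omega)$, $1\le p<\infty$, then almost surely $G(\cdot/\eps)\wto\E G$ weakly in $L^p_{loc}(\R^d)$.
\end{itemize}
The effective resistance is the symmetric matrix given by
\begin{equation}\label{defB}
B^0\xi\cdot\xi=\inf_{Z\in\mathcal V^2_{sol}}\E\big[1_{\Omega\setminus\mF}\,|\xi+Z|^2\big].
\end{equation}
When it is invertible, we set $A^0=(B^0)^{-1}$. In that case $\lambda<1$.

Let $U\subset\R^d$ be a bounded domain. We call a family $(g^\eps)$ {\em equi-integrable} if
$$\lim_{k\to\infty}\limsup_{\eps\to0}\int_U|g^\eps|\,1_{\{|g^\eps|>k\}}=0.$$
For such a family,
\begin{equation}\label{equi}
\int_U|g^\eps h^\eps|\to0\quad\text{whenever $h^\eps$ is bounded in $L^\infty(U)$ and tends to $0$ in measure.}
\end{equation}
If $G\in L^1(\Omega)$, then $G(\cdot/\eps)$ is almost surely equi-integrable, by the ergodic theorem applied to $|G|1_{\{|G|>k\}}$.

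\subsection{The boundary value problem}

We allow any treatment of the inclusions near $\pa U$ that affects a vanishing volume.

\begin{definition}{\bf (Truncation)}
A truncation of $F$ in $U$ is a family of measurable sets $F^\eps\subset\eps F\cap U$ such that, almost surely, $|(\eps F\cap U)\setminus F^\eps|\to0$ as $\eps\to0$.
\end{definition}

\noindent
One example is $F^\eps=\eps F\cap U$. If the inclusions are bounded and $\delta_0\ge0$, another one is
\begin{equation}\label{standard}
F^\eps=\bigcup\big\{\eps I:\ I\text{ inclusion of }F,\ \ \eps I\subset U,\ \ \dist(\eps I,\pa U)>\delta_0\eps\big\},
\end{equation}
which is the choice of \cite{GG} for $\delta_0>0$. Indeed, for any $R>0$, a point $x\in(\eps F\cap U)\setminus F^\eps$ satisfies $\dist(x,\pa U)\le(\delta_0+R)\eps$ or $\diam(I_{x/\eps,F})>R$. The upper limit of the measure of this set is thus at most $|U|\,\PP(\diam(I_{0,F})>R)$, which tends to $0$ as $R\to\infty$.

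Let $q=\frac{2d}{d+2}$ if $d\ge3$, and fix any $q\in(1,\infty)$ if $d=2$. Set
$$H^\eps=\{v\in H^1_0(U):\ \na v=0\text{ a.e. in }F^\eps\}.$$
For $f\in L^q(U)$, the weak solution of \eqref{main} is the unique $u^\eps\in H^\eps$ such that
\begin{equation}\label{weak}
\int_U\na u^\eps\cdot\na v=\int_{U\setminus F^\eps}fv\qquad\forall v\in H^\eps.
\end{equation}
It satisfies $\|\na u^\eps\|_{L^2}\le C\|f\|_{L^q}$. We say that {\em homogenization holds} for a realization $\omega$ if $B^0$ is invertible and if, for all $f\in L^q(U)$, $u^\eps$ converges weakly in $H^1_0(U)$ to the solution $u^0$ of \eqref{target}.

\subsection{Geometry and multigraph of the inclusions}

In this paragraph $d=3$. Following \cite{GG}, a stationary closed set is an {\em admissible set of inclusions} if there are deterministic constants $r_0,\delta,a,N_0>0$ such that, almost surely:
\begin{itemize}
\item[(G1)] Each inclusion is the closure of a bounded $C^2$ domain, and satisfies the interior and exterior ball conditions with radius $r_0$.
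\item[(G2)] For each inclusion $I$, the set $\{y\in I:\dist(y,F\setminus I)\le\delta\}$ splits into at most $N_0$ connected pieces $I_\alpha$. Each piece is within distance $2\delta$ of at most one other piece $J_\beta$. In that case, in suitable cylindrical coordinates,
$$I_\alpha\subset\{z\ge\tfrac12\dist(I_\alpha,J_\beta)+ar^2\},\qquad J_\beta\subset\{z\le-\tfrac12\dist(I_\alpha,J_\beta)-ar^2\}.$$
\end{itemize}
The nodes of the {\em multigraph} of $F$ are the inclusions. Each pair of pieces $I_\alpha,J_\beta$ with $I\ne J$ and $\dist(I_\alpha,J_\beta)\le\delta$ defines an edge $e$, written $I\overset e\leftrightarrow J$. This edge has length $|e|=\dist(I_\alpha,J_\beta)$ and weight $\mu_e=\big|\ln|e|\big|$. A {\em cluster} is the union of the inclusions in a connected component of the multigraph, and $C_{y,F}$ is the cluster containing $y$.

Let $x_I$ be the center of mass of $I$, and $F_N$ the union of the inclusions contained in $Q_N$. For $\xi\in\R^3$ and real numbers $u_I$, the network energy is
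$$\mE_N(\xi,\{u_I\})=\sum_{I,J\subset Q_N}\ \sum_{e:\,I\overset e\leftrightarrow J}\mu_e\,|\xi\cdot(x_I-x_J)+u_I-u_J|^2+\sum_{I\subset Q_N}|I|\,|u_I|^2 .$$
The first assumption of \cite{GG} is that, for all $\xi\in\R^3$, almost surely,
\begin{equation}\label{H1}\tag{H1}
\limsup_{N\to\infty}\ \inf_{\{u_I\}}\ \frac1{|Q_N|}\,\mE_N(\xi,\{u_I\})<\infty .
\end{equation}

\subsection{Homogenization results}

\begin{theorem}\label{thm_main}{\bf (Homogenization under (H1))}
Let $F$ be an admissible set of inclusions which satisfies \eqref{H1} and $\E\diam(I_{0,F})^2<\infty$. Then, for every bounded domain $U$ and every truncation, homogenization holds almost surely.
\end{theorem}

\noindent
We add three remarks.

\smallskip\noindent
i) The main theorem of \cite{GG} assumes a condition (H2), with an exponent $s>3$, on a set $F'\supset F$ obtained by filling some of the gaps. It also assumes a moment of large order on $\diam(I_{0,F'})$. By \cite[Section 5.2]{GG}, (H2) and the moment of order $s$ imply \eqref{H1} for $F$. Since $I_{0,F}\subset I_{0,F'}$, Theorem \ref{thm_main} contains that result.

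\smallskip\noindent
ii) It also contains Zhikov's theorem, which corresponds to inclusions of bounded diameter and to the choice $u_I=0$.

\smallskip\noindent
iii) No layer free of inclusions is needed along $\pa U$. Moreover, the proof only uses that the {\em lower} limit in \eqref{H1} is finite with positive probability.

\begin{corollary}\label{cor}
Let $F$ be an admissible set of inclusions. Homogenization holds almost surely if $\E\diam(C_{0,F})^2<\infty$. In particular, it holds if the inclusions have uniformly bounded diameter and the number of inclusions in $C_{0,F}$ has a second moment.
\end{corollary}

\noindent
In \cite{GG}, the first statement requires a moment of large order. The one on the number of inclusions is proved there for moments of order $p>2$ and multigraphs without cycles.

\medskip\noindent
In the next three theorems, $F$ is {\em any} stationary closed set in $\R^d$, $d\ge2$, $U$ is any bounded domain, and $F^\eps$ is any truncation. When $B^0$ is invertible, we denote by $V$ the matrix field whose columns are the gradients of the harmonic coordinates, see Section \ref{sec_harm}.

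\begin{theorem}\label{thm_crit}{\bf (Necessary and sufficient condition)}
For almost every $\omega$, homogenization holds if and only if the following property is satisfied:
\begin{itemize}
\item[\rm(C)] for every compact $K\subset U$, there are functions $\chi^\eps\in H^\eps$ with $0\le\chi^\eps\le1$, such that $|K\cap\{\chi^\eps\ne1\}|\to0$ and $|\na\chi^\eps|^2$ is equi-integrable.
\end{itemize}
In this case, for all $f\in L^q(U)$,
\begin{equation}\label{corrector}
\int_U|\na u^\eps|^2\to\int_UA^0\na u^0\cdot\na u^0,\qquad\|\na u^\eps-V(\cdot/\eps)\na u^0\|_{L^1(U)}\to0 .
\end{equation}
\end{theorem}

\noindent
For general sets, the role of \eqref{H1} is played by the condition
\begin{equation}\label{H0}\tag{H0}
\text{for all $\xi\in\R^d$, there is $\phi\in H^1(\Omega)$ such that $\xi+\na\phi=0$ a.e. in $\mF$.}
\end{equation}

\begin{theorem}\label{thm_suff}{\bf (Sufficient conditions)}
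Property {\rm(C)}, and therefore homogenization, holds almost surely in each of the following cases.
\begin{itemize}
\item[a)] \eqref{H0} holds, and $\dist(F^\eps,\pa U)\ge\delta_0\eps$ for some $\delta_0>0$.
\item[b)] \eqref{H0} holds, $d=3$, and $F$ is a union of closed balls of a fixed radius $r_0$, which may overlap.
\item[c)] $\E D^2<\infty$ for some $\rho>0$, where $D$ is the diameter of the connected component of $\{\dist(\cdot,F)<\rho\}$ that contains $0$ (with $D=0$ if there is none).
\item[d)] $B^0$ is invertible and $d=2$.
\item[e)] $B^0$ is invertible and $\dist(F^\eps,\pa U)\ge\theta_\eps$, where $\theta_\eps\to0$ is a deterministic family, constructed in the proof from the random set $F$ and from $U$.
\end{itemize}
\end{theorem}

\noindent
For the scalar problem, case c) lowers the exponent $\kappa>d$ of \cite{DG} to $\kappa>2$. Our argument is scalar and says nothing about the systems treated in \cite{D,DG}. Case d) is a random counterpart of the planar results of \cite{BBC,BC}.

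\begin{theorem}\label{thm_limits}{\bf (Limits in the general case)}
The following holds almost surely.
\begin{itemize}
\item[i)] If $B^0$ is singular, then $u^\eps\to0$ strongly in $H^1_0(U)$ for all $f\in L^q(U)$.
\item[ii)] If $B^0$ is invertible, then for every sequence $\eps\to0$ there are a subsequence and a Borel measure $\mu$ on $U$, with values in $[0,\infty]$ and vanishing on sets of zero capacity, with the following property. For all $f\in L^q(U)$, $u^\eps$ converges weakly in $H^1_0(U)$ along the subsequence to the solution $u\in H^1_0(U)\cap L^2(\mu)$ of
\begin{equation}\label{relaxed}
\int_UA^0\na u\cdot\na v+\int_Uuv\,d\mu=(1-\lambda)\int_Ufv\qquad\forall v\in H^1_0(U)\cap L^2(\mu).
\end{equation}
\end{itemize}
\end{theorem}

\noindent
Our last result shows that $\mu\neq0$ does occur.

\begin{theorem}\label{thm_counter}{\bf (Optimality)}
There are admissible sets of inclusions $F$ and $F^\circ$ in $\R^3$, both with invertible $B^0$, such that:
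\begin{itemize}
\item[i)] The inclusions of $F$ are at distance at least $1$ from each other, and $\E\diam(I_{0,F})^p<\infty$ for all $p<2$.
\item[ii)] The inclusions of $F^\circ$ are balls of radius $\frac12$, and $\E\diam(C_{0,F^\circ})^p<\infty$ for all $p<2$.
\item[iii)] Let $U$ be a bounded domain with $Q_1\subset U\subset\{x_3<1\}$. Take $f=1$ and the truncation \eqref{standard}, with any $\delta_0\ge0$. For both sets, almost surely, $u^\eps$ has a weak limit point that vanishes on a cube contained in $U$. In particular, homogenization fails almost surely.
\end{itemize}
\end{theorem}

\noindent
The domain $U$ can be chosen smooth and convex. For $\delta<1$, the multigraph of $F$ has no edges, so $F$ satisfies \eqref{H1}. Hence the exponent $2$ cannot be lowered in Theorem \ref{thm_main}, Corollary \ref{cor} or Theorem \ref{thm_suff} c), even if $A^0$ is assumed finite. The set $F^\circ$ shows that \eqref{H1} cannot be replaced by the finiteness of $A^0$ either.

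\section{Preliminary extension results}\label{sec_ext}

In this section, $F$ is an admissible set of inclusions. We show that the hypotheses of Theorem \ref{thm_main} imply \eqref{H0}.

\subsection{Extension in finite volume}

The following statement is a version of \cite[Proposition 3.1]{GG}. We give a direct proof, based on interpolation with inverse distance weights.

\begin{proposition}\label{prop_ext}
For all $\xi$, $N$ and $\{u_I\}$, there is $\psi\in H^1(\R^3)$ such that $\na\psi=-\xi$ a.e. in $F_N$ and
$$\|\psi\|^2_{H^1(\R^3)}\le C\,\mE_N(\xi,\{u_I\})+C|\xi|^2\sum_{I\subset Q_N}|I|\diam(I)^2,$$
where $C$ depends only on $r_0,\delta,a$.
\end{proposition}

\begin{proof}
All sums run over the finitely many inclusions of $F_N$. Let $2\rho=\min(\delta,\frac12)$, $d_I=\dist(\cdot,I)$ and $I^\rho=\{d_I<\rho\}$. By (G1), $I$ is a union of closed balls of radius $r_0$. So for $y\in I^\rho$, the set $I\cap B(y,\rho+2r_0)$ contains a ball of radius $r_0$. It follows that a point belongs to at most $C$ of the sets $I^\rho$. Integrating over $y\in I^\rho$, we also get $|I^\rho|\le C|I|$.

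Define
$$\ell_I(y)=u_I+\xi\cdot(x_I-y),\qquad g_I=\Big(\frac\rho{d_I}-1\Big)_+,\qquad G=1+\sum_Ig_I .$$
We set $\psi=\ell_I$ on each $I$, and $\psi=G^{-1}\sum_Ig_I\ell_I$ outside $F_N$. In a small neighborhood of $I$,
$$\psi=\frac{(\rho-d_I)\ell_I+d_I\sum_{J\ne I}g_J\ell_J}{\rho+d_I\sum_{J\ne I}g_J},$$
so $\psi$ is Lipschitz, and it has compact support. Outside $F_N$,
$$\na\psi=-\frac{G-1}G\,\xi+\sum_I\frac{\na g_I}{G^2}\,\ell_I+\sum_{I\ne J}\frac{g_J\na g_I}{G^2}\,(\ell_I-\ell_J).$$
On $I^\rho$, we have $|\na g_I|\le\rho/d_I^2$ and $G\ge\rho/d_I$, hence $|\na g_I|/G^2\le1/\rho$. On $I^\rho\cap J^\rho$, the same bounds give
$$\frac{g_J|\na g_I|}{G^2}\le\frac{\min(d_I,d_J)^2}{d_J\,d_I^2}\le\frac1{\max(d_I,d_J)}\le\frac2{d_I+d_J}.$$
As the sets $I^\rho$ have bounded overlap, we obtain a.e. in $\R^3$
$$|\psi|^2+|\na\psi|^2\le C\sum_I1_{I^\rho}\big(|\xi|^2+|\ell_I|^2\big)+C\sum_{I\ne J}1_{\{d_I+d_J\le2\rho\}}\frac{|\ell_I-\ell_J|^2}{(d_I+d_J)^2}.$$
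On $I^\rho$, one has $|\xi|+|\ell_I|\le|u_I|+C|\xi|\diam(I)$, which controls the integral of the first sum. In the second sum, $\ell_I-\ell_J$ is the constant $\xi\cdot(x_I-x_J)+u_I-u_J$, and Lemma \ref{lem_gap} bounds the integral by $C\mE_N(\xi,\{u_I\})$.
\end{proof}

\subsection{Stationary extension}

Proposition \ref{prop_ext} gives bounds on the energy but no equi-integrability. To gain the latter, we construct a stationary extension.

\begin{proposition}\label{prop_stat}
If \eqref{H1} holds and $\E\diam(I_{0,F})^2<\infty$, then \eqref{H0} holds.
\end{proposition}

\begin{proof}
Fix $\xi$. For each integer $k\ge1$, let $\phi_k\in H^1(\Omega)$ be the minimizer of the penalized problem
$$m_k=\min_{\phi\in H^1(\Omega)}\E\big[\phi^2+|\na\phi|^2+k1_\mF|\xi+\na\phi|^2\big].$$
It is enough to show that $m_k$ is bounded, since any weak limit point of $\phi_k$ then satisfies \eqref{H0}.

Put $\sigma_k=k1_\mF(\xi+\na\phi_k)$. The Euler--Lagrange equation is
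$$\E\big[\phi_k\phi+(\na\phi_k+\sigma_k)\cdot\na\phi\big]=0\qquad\forall\phi\in H^1(\Omega).$$
The choice $\phi=\phi_k$ gives $m_k=\E\,\sigma_k\cdot\xi$. The choice $\phi(\omega)=\int\zeta(y)h(\tau_{-y}\omega)\,dy$, with $\zeta\in C_c^\infty(\R^3)$ and $h\in L^2(\Omega)$ arbitrary, shows that almost surely
\begin{equation}\label{massive}
\phi_k-\Div(\na\phi_k+\sigma_k)=0\quad\text{in }\mathcal D'(\R^3).
\end{equation}

We have $\sum_{I\subset Q_N}|I|\diam(I)^2\le\int_{Q_N}\diam(I_{y,F})^2dy$, which is almost surely $O(|Q_N|)$. By \eqref{H1} and Proposition \ref{prop_ext}, there are thus almost surely $M<\infty$, a sequence $N\to\infty$ and functions $\psi_N$ with
$$\na\psi_N=-\xi\ \text{ in }F_N,\qquad\|\psi_N\|_{H^1(\R^3)}^2\le M|Q_N| .$$
Fix one such realization, for which \eqref{massive} and the countably many ergodic limits used below are valid. Take $\zeta\in C_c^\infty(Q_1)$ with $0\le\zeta\le1$ and $\int\zeta=\frac12|Q_1|$, and set $\zeta_N=\zeta(\cdot/N)$. Testing \eqref{massive} with $\zeta_N\psi_N$, we find
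\begin{align*}
\int\zeta_N\,\sigma_k\cdot\xi={}&\int\zeta_N(\phi_k\psi_N+\na\phi_k\cdot\na\psi_N)+\int\psi_N(\na\phi_k+\sigma_k)\cdot\na\zeta_N\\
&+\int_{F\setminus F_N}\zeta_N\,\sigma_k\cdot(\xi+\na\psi_N).
\end{align*}
Divide by $|Q_N|$ and let $N\to\infty$, with $k$ fixed. The left-hand side tends to $m_k/2$. By the Cauchy--Schwarz inequality and the ergodic theorem, the first term on the right has upper limit at most $\sqrt{m_kM}$, and the second is $O(1/N)$. Since $N^{-1}F_N$ is a truncation in $Q_1$, \eqref{equi} gives $\int_{(F\cap Q_N)\setminus F_N}|\sigma_k|^2=o(|Q_N|)$, so the third term tends to $0$. Hence $m_k\le4M$ for all $k$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

Now $F$ is an arbitrary stationary closed set in $\R^d$, with a truncation $F^\eps$. We apply the ergodic theorem to countably many fields, none of which depends on $f$, and we fix $\omega$ outside the resulting null set. Then $1_{U\setminus F^\eps}\wto1-\lambda$ weakly in $L^2(U)$. It follows that, for $f\in L^q(U)$,
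\begin{equation}\label{source}
v^\eps\wto v\ \text{ in }H^1_0(U)\quad\Longrightarrow\quad\int_{U\setminus F^\eps}fv^\eps\to(1-\lambda)\int_Ufv .
\end{equation}
This is a consequence of Rellich's theorem for bounded $f$, and extends to $L^q(U)$ by density and the Sobolev inequality.

\subsection{Harmonic coordinates}\label{sec_harm}

Let $X$ be the closure in $L^2(\Omega)^d$ of $\{1_{\Omega\setminus\mF}Z:Z\in\mathcal V^2_{sol}\}$. Let $W_\xi$ be the element of least norm in $1_{\Omega\setminus\mF}\,\xi+X$. It is linear in $\xi$, vanishes on $\mF$ and is orthogonal to $X$. Hence it is orthogonal to $\mathcal V^2_{sol}$, that is, $W_\xi\in L^2_{pot}$. By \eqref{defB} and polarization,
\begin{equation}\label{propW}
B^0\xi\cdot\xi'=\E\,W_\xi\cdot W_{\xi'}=\E\,W_\xi\cdot\xi' .
\end{equation}
The next lemma is the half of Zhikov's div-curl argument that needs no assumption on $F$, see \cite[Chapter 8]{JKO} and \cite[Section 4.2]{GG}.

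\begin{lemma}\label{lem_divcurl}
Along a sequence $\eps\to0$, let $v^\eps\in H^\eps$ converge weakly to $v$ in $H^1_0(U)$, and let $h^\eps$ be bounded in $L^\infty(U)$ and converge to $h$ in measure. Then, for all $\xi\in\R^d$,
$$\int_Uh^\eps\,\na v^\eps\cdot W_\xi(\cdot/\eps)\to\int_Uh\,\xi\cdot\na v .$$
\end{lemma}

\begin{proof}
By linearity, we may take $\xi$ in the canonical basis. For $\varphi\in C_c^\infty(U)$, \eqref{equi} and the ergodic theorem give
$$\|(h^\eps-\varphi)W_\xi(\cdot/\eps)\|_{L^2(U)}\to\|h-\varphi\|_{L^2(U)}\|W_\xi\|_{L^2(\Omega)}.$$
By density, it is therefore enough to treat $h^\eps=\varphi$. Choose $Z_n\in\mathcal V^2_{sol}$ such that $R_n=W_\xi-1_{\Omega\setminus\mF}(\xi+Z_n)$ tends to $0$ in $L^2(\Omega)^d$, and put $p_n^\eps=\xi+Z_n(\cdot/\eps)$. As $\na v^\eps=0$ in $F^\eps$ and $\Div p_n^\eps=0$,
$$\int_U\varphi\na v^\eps\cdot W_\xi(\cdot/\eps)=-\int_Uv^\eps\na\varphi\cdot p_n^\eps-\int_{(\eps F\cap U)\setminus F^\eps}\varphi\na v^\eps\cdot p_n^\eps+\int_U\varphi\na v^\eps\cdot R_n(\cdot/\eps).$$
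The first term tends to $-\int v\na\varphi\cdot\xi=\int\varphi\,\xi\cdot\na v$. The second tends to $0$, because $|p^\eps_n|^2$ is equi-integrable. The modulus of the third has upper limit at most $C\|R_n\|_{L^2(\Omega)}$. It remains to let $n\to\infty$.
\end{proof}

If $B^0\xi=0$ for some $\xi\neq0$, then $W_\xi=0$, and the lemma gives $\xi\cdot\na v=0$. Since $v\in H^1_0(U)$, this forces $v=0$. Thus
\begin{equation}\label{singular}
\text{if $B^0$ is singular, every bounded family $v^\eps\in H^\eps$ tends weakly to $0$ in $H^1_0(U)$.}
\end{equation}

Suppose now that $B^0$ is invertible. Set $V_i=W_{A^0e_i}$, and let $V$ be the matrix with columns $V_i$. By \eqref{propW}, $\E V_i=e_i$ and $\E\,V_i\cdot V_j=A^0_{ij}$. The {\em harmonic coordinates} $\Phi^\eps\in H^1_{loc}(\R^d)^d$ are defined by
$$\na\Phi_i^\eps=V_i(\cdot/\eps),\qquad\int_{Q_1}\Phi^\eps=0 .$$
By the ergodic theorem and Rellich's theorem, $\Phi^\eps\to\id$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. For $\varphi\in C_c^\infty(U)$, extended by zero to $\R^d$, we put
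$$\varphi^\eps=\varphi\circ\Phi^\eps\in H^1(U)\cap L^\infty(U),\qquad\text{so that}\quad\na\varphi^\eps=V(\cdot/\eps)\,(\na\varphi)\circ\Phi^\eps .$$
Using \eqref{equi} with $g^\eps=|V(\cdot/\eps)|^2$, we get
\begin{equation}\label{test}
\na\varphi^\eps=0\ \text{ a.e. in }\eps F,\qquad\varphi^\eps\to\varphi\ \text{ in }L^2(U),\qquad\na\varphi^\eps-V(\cdot/\eps)\na\varphi\to0\ \text{ in }L^2(U).
\end{equation}
Consequently, for $v^\eps$ and $h^\eps$ as in Lemma \ref{lem_divcurl},
\begin{equation}\label{key}
\lim_{\eps}\int_Uh^\eps\,\na v^\eps\cdot\na\varphi^\eps=\lim_{\eps}\int_Uh^\eps\,\na v^\eps\cdot V(\cdot/\eps)\na\varphi=\int_Uh\,A^0\na v\cdot\na\varphi .
\end{equation}

\subsection{The criterion -- Theorem \ref{thm_crit}}

{\em Step 1: {\rm(C)} is sufficient.} If $|K|>0$, the family $\chi^\eps$ given by (C) is bounded in $H^1_0(U)$ as $\eps\to0$ and does not tend to $0$ in $L^2(U)$. By \eqref{singular}, $B^0$ is invertible.

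Let $\varphi\in C_c^\infty(U)$, and apply (C) with $K=\operatorname{supp}\varphi$. Then $\chi^\eps\varphi^\eps\in H^\eps$, and
$$|\na(\chi^\eps\varphi^\eps)-\na\varphi^\eps|\le1_{\{\chi^\eps\ne1\}}\,|(\na\varphi)\circ\Phi^\eps|\,|V(\cdot/\eps)|+1_{\{\chi^\eps\ne1\}}\,|\varphi\circ\Phi^\eps|\,|\na\chi^\eps| .$$
The factors in front of $|V(\cdot/\eps)|$ and $|\na\chi^\eps|$ are bounded. They tend to $0$ in measure on $K$ by (C), and on $U\setminus K$ because $\Phi^\eps\to\id$. By \eqref{equi}, the right-hand side tends to $0$ in $L^2(U)$. Also, $\chi^\eps\varphi^\eps\to\varphi$ in measure, hence weakly in $H^1_0(U)$.

Let $u$ be a weak limit point of $u^\eps$. Take $v=\chi^\eps\varphi^\eps$ in \eqref{weak}. By \eqref{key} and \eqref{source},
$$\int_UA^0\na u\cdot\na\varphi=(1-\lambda)\int_Uf\varphi .$$
Hence $u=u^0$, and the whole family converges.

\medskip\noindent
{\em Step 2: energy and corrector.} Assume that homogenization holds. By \eqref{weak} and \eqref{source},
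$$\int_U|\na u^\eps|^2\to(1-\lambda)\int_Ufu^0=\int_UA^0\na u^0\cdot\na u^0 .$$
For $\varphi\in C_c^\infty(U)$, we expand the square and use \eqref{key} and the ergodic theorem to find
\begin{equation}\label{strong}
\lim_{\eps\to0}\int_U|\na u^\eps-V(\cdot/\eps)\na\varphi|^2=\int_UA^0\na(u^0-\varphi)\cdot\na(u^0-\varphi).
\end{equation}
For small $\eps$, we also have $\|V(\cdot/\eps)\na(u^0-\varphi)\|_{L^1}\le C\|\na(u^0-\varphi)\|_{L^2}$. Letting $\varphi\to u^0$ in $H^1_0(U)$ proves \eqref{corrector}.

\medskip\noindent
{\em Step 3: {\rm(C)} is necessary.} Assume that homogenization holds, and take $f=1$. Each family $|V(\cdot/\eps)\na\varphi|^2$ is equi-integrable, and the limit \eqref{strong} can be made arbitrarily small. So $|\na u^\eps|^2$ is equi-integrable. As $\lambda<1$, $u^0$ is smooth and positive in $U$, by the strong maximum principle. The functions $\chi^\eps=\min\big(1,\,2(u^\eps)_+/\min_Ku^0\big)$ then satisfy (C). \qed

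\subsection{Construction of the cut-offs -- Theorems \ref{thm_suff} and \ref{thm_main}}

Theorem \ref{thm_main} follows from Proposition \ref{prop_stat} and Theorem \ref{thm_suff} b), since an admissible set is a union of closed balls of radius $r_0$. We now prove Theorem \ref{thm_suff}.

Let $\dd=\dist(\cdot,\R^d\setminus U)$. Given $K$, choose $\eta>0$ such that $K\subset\{\dd\ge5\eta\}$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, equal to $1$ on $\{\dd\ge4\eta\}$ and to $0$ on $\{\dd\le3\eta\}$.

Except in case c), we start from a map $\Psi^\eps$ such that $\na\Psi^\eps=0$ a.e. in $\eps F$, $|\na\Psi^\eps|^2$ is equi-integrable, and $\Psi^\eps\to\id$ in $L^2(U)$. We set
$$z^\eps=\chi\circ\Psi^\eps,\qquad E^\eps=\{x\in U:|\Psi^\eps(x)-x|\ge\eta\}.$$
Then $\na z^\eps=0$ a.e. in $\eps F$, $|\na z^\eps|^2$ is equi-integrable, $|E^\eps|\to0$, and
\begin{equation}\label{propz}
z^\eps=1\ \text{ on }K\setminus E^\eps,\qquad z^\eps=0\ \text{ on }\{0<\dd<2\eta\}\setminus E^\eps .
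\end{equation}
It remains to enforce the boundary condition. For $t,h>0$ depending on $\eps$, with $t+h\le2\eta$, consider
$$\zeta=\min\big(1,(\dd-t)_+/h\big),\qquad\Sigma=\{t<\dd<t+h\}.$$
By \eqref{propz}, $\|z^\eps\na\zeta\|_{L^2}^2\le h^{-2}|E^\eps|$. Hence $\chi^\eps=\zeta z^\eps$ satisfies (C) as soon as
\begin{equation}\label{shell}
z^\eps=0\ \text{ a.e. in }\Sigma\cap F^\eps\qquad\text{and}\qquad|E^\eps|=o(h^2).
\end{equation}

\medskip\noindent
{\em Case a).} Let $\phi_i$ be given by \eqref{H0} for $\xi=e_i$. Put $\phi=(\phi_1,\dots,\phi_d)$ and $\Psi^\eps=\id+\eps\phi(\cdot/\eps)$. This map has the required properties. Since $|\phi(\cdot/\eps)|^2$ is equi-integrable,
\begin{equation}\label{small}
|E^\eps|\le\frac{\eps^2}{\eta^2}\int_U|\phi(\cdot/\eps)|^2\,1_{\{|\phi(\cdot/\eps)|\ge\eta/\eps\}}=o(\eps^2).
\end{equation}
For $t=h=\delta_0\eps/2$, the shell $\Sigma$ does not meet $F^\eps$, and \eqref{shell} holds.

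\medskip\noindent
{\em Case b).} We keep the same $\Psi^\eps$ and take $h=r_0\eps$. The disjoint shells
$$\Sigma_j=\{5jh<\dd<5(j+1)h\},\qquad0\le j<\lfloor2\eta/(5h)\rfloor,$$
are at least $c/\eps$ in number. By \eqref{small}, one of them satisfies $|\Sigma_j\cap E^\eps|=o(\eps^3)$. As $d=3$, this is less than the volume of a ball of radius $h$ when $\eps$ is small. Take $t=(5j+2)h$ for this $j$.

Any $x\in\Sigma\cap\eps F$ lies in a closed ball $B\subset\eps F$ of radius $h$, and $B\subset\Sigma_j$. The function $z^\eps$ is a.e. constant on $B$, and it vanishes on $B\setminus E^\eps$, which has positive measure. So $z^\eps=0$ a.e. on $B$. If $x$ is a Lebesgue point of $z^\eps$, it follows that $z^\eps(x)=0$. Thus \eqref{shell} holds.

\medskip\noindent
{\em Case c).} Let $\vartheta=(1-2\dist(\cdot,F)/\rho)_+$. The components $O$ of $\{\dist(\cdot,F)<\rho\}$ are unions of balls of radius $\rho$, so they form a locally finite family. Define
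$$\chi^\eps=\chi-\vartheta(\cdot/\eps)\Big(\chi-\inf_{\eps O}\chi\Big)\ \text{ on each }\eps O,\qquad\chi^\eps=\chi\ \text{ elsewhere}.$$
This function is Lipschitz, satisfies $0\le\chi^\eps\le\chi$, and is constant on each $\eps(F\cap O)$. So $\chi^\eps\in H^\eps$. Moreover, $|\na\chi^\eps|\le C(1+D(\cdot/\eps))$, and $\chi^\eps=1$ on $K\cap\{\eps D(\cdot/\eps)<\eta\}$. Since $D\in L^2(\Omega)$, (C) follows.

\medskip\noindent
{\em Case d).} Take $\Psi^\eps=\Phi^\eps$, $g^\eps=\Phi^\eps-\id$, and $R$ such that $\overline U\subset Q_R$. The one-dimensional interpolation inequality gives
$$\int_{-R}^R\|g^\eps(\cdot,x_2)\|^2_{L^\infty(-R,R)}\,dx_2\le C\|g^\eps\|_{L^2(Q_R)}\|g^\eps\|_{H^1(Q_R)}\to0,$$
and the same holds with the variables exchanged. For small $\eps$, we can therefore cut $Q_R$ into finitely many closed rectangles of diameter less than $\eta$, along horizontal and vertical lines on which $|g^\eps|<\eta$. Let $\chi^\eps=z^\eps$ on the rectangles that meet $\{\dd\ge2\eta\}$, and $\chi^\eps=0$ on the others. A side shared by rectangles of the two kinds lies in $\{\eta<\dd<2\eta\}$, so $z^\eps$ has zero trace on it. Hence $\chi^\eps\in H^\eps$ and $|\na\chi^\eps|\le|\na z^\eps|$, which gives (C).

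\medskip\noindent
{\em Case e).} Take $\Psi^\eps=\Phi^\eps$. The quantity $Y_\eps=\sup_{\eps'\le\eps}\|\Phi^{\eps'}-\id\|_{L^2(U)}$ is measurable, by continuity in $\eps'$, and tends to $0$ almost surely. Choose $\eps_n\downarrow0$ with $\PP(Y_{\eps_n}>n^{-2})\le2^{-n}$, and set $\theta_\eps=1/n$ for $\eps_{n+1}<\eps\le\eps_n$. By the Borel--Cantelli lemma, $Y_\eps=o(\theta_\eps)$ almost surely. Then $|E^\eps|=o(\theta_\eps^2)$, and \eqref{shell} holds with $t=h=\theta_\eps/2$. \qed

\subsection{Limits in the general case -- Theorem \ref{thm_limits}}

If $B^0$ is singular, then $u^\eps\wto0$ by \eqref{singular}, and $\int|\na u^\eps|^2\to0$ by \eqref{weak} and \eqref{source}. From now on $B^0$ is invertible. We follow the scheme of \cite{DMG,DMT}, with $\varphi^\eps$ in place of a smooth test function.

\medskip\noindent
{\em Step 1: the measure.} Let $w^\eps\in H^\eps$ solve $\int\na w^\eps\cdot\na v=\int v$ for all $v\in H^\eps$. The space $H^\eps$ is stable under $v\mapsto(v-k)_+$ for $k\ge0$. These are the only test functions needed for the weak maximum principle and for Stampacchia's $L^\infty$ estimate, so $0\le w^\eps\le C$. Extract a subsequence such that $w^\eps\wto w$ in $H^1_0(U)$.

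For $0\le\varphi\in C_c^\infty(U)$, test the equation of $w^\eps$ with $\varphi^\eps\min(kw^\eps,1)\in H^\eps$. Dropping a nonnegative term and letting $k\to\infty$, we get $\int\na w^\eps\cdot\na\varphi^\eps\le\int\varphi^\eps$. By \eqref{key}, the element
$$\nu=1+\Div(A^0\na w)$$
of $H^{-1}(U)$ is nonnegative. It is thus a Radon measure that vanishes on sets of zero capacity, and $\langle\nu,v\rangle=\int v\,d\nu$ for $v\in H^1_0(U)$. Here and below, we use quasi-continuous representatives. For Borel sets $E$, define
$$\mu(E)=\int_E\frac{d\nu}w\ \text{ if $E\cap\{w=0\}$ has zero capacity},\qquad\mu(E)=+\infty\ \text{ otherwise}.$$
The space $\mathcal H=H^1_0(U)\cap L^2(\mu)$ is a Hilbert space for the form $a_\mu(u,v)$ on the left of \eqref{relaxed}. Its elements vanish quasi-everywhere on $\{w=0\}$. As $\int w^2d\mu=\int w\,d\nu<\infty$, we have $w\in\mathcal H$, and
\begin{equation}\label{eqw}
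a_\mu(w,v)=\int_UA^0\na w\cdot\na v+\int_Uv\,d\nu=\int_Uv\qquad\forall v\in\mathcal H.
\end{equation}

\medskip\noindent
{\em Step 2: an identity for the limits.} The solutions of \eqref{weak} and \eqref{relaxed} are bounded in $H^1_0(U)$ by $C\|f\|_{L^q}$. By density and linearity, we may therefore assume $|f|\le1$. Then $|u^\eps|\le w^\eps$ by the maximum principle. Test \eqref{weak} with $w^\eps\varphi^\eps\in H^\eps$, test the equation of $w^\eps$ with $u^\eps\varphi^\eps\in H^\eps$, and subtract:
$$\int_U(w^\eps\na u^\eps-u^\eps\na w^\eps)\cdot\na\varphi^\eps+\int_Uu^\eps\varphi^\eps=\int_{U\setminus F^\eps}fw^\eps\varphi^\eps .$$
By \eqref{key} and \eqref{source}, any weak limit point $u$ of the subsequence $u^\eps$ satisfies $|u|\le w$ and
\begin{equation}\label{ident}
\int_UA^0(w\na u-u\na w)\cdot\na\varphi+\int_Uu\varphi=(1-\lambda)\int_Ufw\varphi\qquad\forall\varphi\in C_c^\infty(U).
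\end{equation}
Let $\bar u$ be the solution of \eqref{relaxed}. Testing \eqref{relaxed} and \eqref{eqw} with $(\pm\bar u-w)_+$ gives $|\bar u|\le w$. Computing $a_\mu(\bar u,w\varphi)-a_\mu(w,\bar u\varphi)$ shows that $\bar u$ also satisfies \eqref{ident}.

\medskip\noindent
{\em Step 3: uniqueness.} The difference $z=u-\bar u$ satisfies $|z|\le2w$, and \eqref{ident} with zero right-hand side. By density, the latter holds for all $\varphi\in H^1_0(U)$. Take $\varphi=z/(w+s)$ with $s>0$. Then $w\na z-z\na w=(w+s)^2\na\varphi-s\na z$, so that
$$\int_U(w+s)^2A^0\na\varphi\cdot\na\varphi+\int_U\frac{z^2}{w+s}=s\int_UA^0\na z\cdot\na\varphi .$$
Young's inequality yields
$$\int_U\frac{z^2}{w+s}\le\frac14\int_U\frac{s^2}{(w+s)^2}\,A^0\na z\cdot\na z .$$
The right-hand side tends to $0$ as $s\to0$, because $\na z=0$ a.e. on $\{w=0\}\subset\{z=0\}$. Hence $u=\bar u$. \qed

\section{Discussion of the assumptions}\label{sec_disc}

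\subsection{Clusters -- Corollary \ref{cor}}

As observed in \cite[Section 5.1]{GG}, one can take $u_I=\xi\cdot(x_C-x_I)$, where $x_C$ is the center of mass of the cluster containing $I$. All the edge terms of $\mE_N$ then vanish, and
$$\mE_N(\xi,\{u_I\})\le|\xi|^2\int_{Q_N}\diam(C_{y,F})^2\,dy .$$
So \eqref{H1} follows from the ergodic theorem. Since $I_{0,F}\subset C_{0,F}$, Theorem \ref{thm_main} applies. For the second statement, a cluster of $n$ inclusions of diameter at most $D_0$ has diameter at most $n(D_0+\delta)$. \qed

\subsection{Optimality -- Theorem \ref{thm_counter}}

Conductors of size $r$ contribute about $r^3$ each to the effective conductivity, but their capacity is of order $r$. We use $m^3$ conductors of size $m^{-2}$. They hardly affect $B^0$, but they force the potential to be small if they are grounded. Each of them carries a long thin wire, which is almost invisible in $B^0$ too. For special values of $\eps$, all these wires run along $\pa U$ and ground the conductors. In order to keep the volume small, the conductors are themselves made of wire.

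\subsubsection*{Construction at one scale}

We call {\em tube} the closed $1$-neighborhood of a smooth simple closed curve of reach at least $10$. This means that every point at distance less than $10$ from the curve has a unique nearest point on it. The {\em core} of the tube is the closed $\frac12$-neighborhood of the curve. Tubes satisfy (G1) with $r_0=1$. Let $\Pi=(\frac14,\frac12)^3$.

\begin{lemma}\label{lem_cell}
Let $\eta\in(0,1)$ and $R\ge1$. For every large enough real $L$, there is a finite union $S\subset(1,L-1)^2\times(1,\frac34L+1]$ of tubes, at distance at least $1$ from each other, such that:
\begin{itemize}
\item[i)] The total length of their curves is at most $C_\eta L(\ln L)^2$.
\item[ii)] There is $\psi\in C_c^\infty((0,L)^3)^3$, with $|\psi|\le2L$ and $\int|\na\psi|^2\le\eta^2L^3$, such that $\id+\psi$ is constant on the $R$-neighborhood of each tube.
\item[iii)] If $1\le b<L/4$, and if $v\in H^1((0,L)^3)$ is constant on each core and vanishes for $y_3\ge\frac34L+b$, then
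$$\int_{L\Pi}v^2\le\eta\,b\,L^2\int_{(0,L)^3}|\na v|^2 .$$
\end{itemize}
\end{lemma}

\begin{proof}
We work in the unit cube, in the variable $x=y/L$. The constants $C$ are absolute, and $m\ge25$ is an integer that will depend only on $\eta$.

\medskip\noindent
{\em Step 1: the curves.} Divide $\Pi$ into $m^3$ equal cubes $\Pi_j$, with centers $p_j$. Let $K_j$ be the closed cube with center $p_j$ and side $m^{-2}$, and let $B_j\supset K_j$ be the closed ball with center $p_j$ and radius $m^{-2}$. The concentric ball $3B_j$ lies inside $\Pi_j$. Let $a_j$ be the vertex of $K_j$ with the smallest coordinates, and $a_j'$ the opposite vertex. Choose smooth simple arcs $\gamma_j\subset(0,1)^2\times(0,\frac34]$ such that:
\begin{itemize}
\item $\gamma_j$ leaves $a'_j$ upward along a vertical segment, reaches $a_j$ from below along a vertical segment, and has no other point in $K_j$;
\item $\gamma_j$ contains a straight segment of length $\frac12$ in the plane $\{x_3=\frac34\}$;
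\item the compact sets $\gamma_j\cup3B_j$ are pairwise disjoint.
\end{itemize}
These objects do not depend on $L$.

Let $n=2\lceil\ln L\rceil$. Cut $K_j$ into $n^2$ vertical prisms, whose sections are squares of side $h=m^{-2}/n$. Starting from $a_j$, run through their $(n+1)^2$ vertical edges row by row, reversing direction after each row, and going alternately up and down. Join consecutive edges outside $K_j$ by copies of a fixed smooth U-turn, dilated by $h$. As $n$ is even, this path ends at $a_j'$. For large $L$, it lies in $B_j$, and it forms with $\gamma_j$ a smooth simple closed curve $\Gamma_j$, of length at most $C_mn^2$ and of reach at least $h/C$. Since $Lh\to\infty$, the curves $L\Gamma_j$ define tubes for large $L$. Their union $S$ is located as required and satisfies i).

\medskip\noindent
{\em Step 2: proof of ii).} Let $\alpha_j$ be smooth with values in $[0,1]$, supported in $3B_j$, equal to $1$ on $2B_j$, and with $|\na\alpha_j|\le2m^2$. A smooth arc has zero capacity in $\R^3$. So there is a smooth $\beta_j$ with values in $[0,1]$, equal to $1$ near $\gamma_j$, supported as close to $\gamma_j$ as we wish, and with $\|\beta_j\|_{H^1}\le m^{-3}$. We can then assume that the functions $\theta_j=1-(1-\alpha_j)(1-\beta_j)$ have disjoint compact supports in $(0,1)^3$. Put
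$$\psi_0(x)=\sum_j\theta_j(x)(p_j-x).$$
Then $|\psi_0|\le2$, and $\id+\psi_0=p_j$ on a neighborhood of $B_j\cup\gamma_j$ that is independent of $L$. Moreover,
$$\int|\na\psi_0|^2\le C\sum_j\big(|B_j|+\|\beta_j\|_{H^1}^2\big)\le Cm^{-3}.$$
If $m$ is large, and then $L$ is large, $\psi=L\psi_0(\cdot/L)$ satisfies ii).

\medskip\noindent
{\em Step 3: proof of iii).} In the variable $x$, the cores have radius $s=1/(2L)$. Let $c_j$ be the value of $v$ on the $j$-th core. If $g\in H^1((0,h)^2)$ vanishes within distance $s$ of a corner, integration along rays from that corner gives $\int g^2\le h^2\ln(\sqrt2h/s)\int|\na g|^2$. We apply this to $v-c_j$ on the horizontal sections of the prisms:
$$\int_{K_j}|v-c_j|^2\le h^2\ln L\int_{K_j}|\na v|^2\le m^{-4}\int_{K_j}|\na v|^2 .$$
Writing $(v)_E$ for the mean over $E$, we deduce $|(v)_{K_j}-c_j|\le m\|\na v\|_{L^2(\Pi_j)}$. By the Sobolev--Poincar\'e inequality,
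$$|(v)_{K_j}-(v)_{\Pi_j}|\le|K_j|^{-1/6}\|v-(v)_{\Pi_j}\|_{L^6(\Pi_j)}\le Cm\|\na v\|_{L^2(\Pi_j)}.$$
Together with the Poincar\'e inequality in $\Pi_j$ and $|\Pi_j|\le m^{-3}$, these bounds give
\begin{equation}\label{cage}
\int_{\Pi_j}|v-c_j|^2\le\frac Cm\int_{\Pi_j}|\na v|^2 .
\end{equation}
Next, the $j$-th core contains a rectangle of length $\frac12$ and width $1/L$ in the plane $\{x_3=\frac34\}$. Consider the box of height $b/L$ above it. The function $v$ equals $c_j$ on the bottom of the box and $0$ on its top, so the integral of $|\pa_3v|^2$ over the box is at least $c_j^2/(2b)$. The boxes are disjoint, hence $\sum_jc_j^2\le2b\int|\na v|^2$. Combining this with \eqref{cage},
$$\int_\Pi v^2\le C\Big(\frac1m+\frac b{m^3}\Big)\int_{(0,1)^3}|\na v|^2 .$$
For $m$ large, this is iii) after rescaling.
\end{proof}

\subsubsection*{Superposition of the scales}

We choose $L_k\ge k$ by induction on $k\ge1$. Apply Lemma \ref{lem_cell} with
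$$\eta=2^{-k},\qquad R=R_k=1+4(L_1+\dots+L_{k-1}),$$
and call $S_k$, $\psi_k$ the objects obtained for $L=L_k$. By i), we can take $L_k$ so large that the closed $R_k$-neighborhood of $S_k$ has volume at most $2^{-k}L_k^{1+1/k}$. We also require $1/L_1,\dots,1/L_k$ to be linearly independent over $\mathbb Q$. We extend $\psi_k$ by $L_k\Z^3$-periodicity.

Let $\Omega=\prod_k\R^3/L_k\Z^3$, with the product of the uniform measures, and let $\tau_y\omega=(\omega_k-y)_k$. By the linear independence, no nontrivial character of $\Omega$ is invariant, so the action is ergodic. Put
$$G_k(\omega)=S_k+\omega_k+L_k\Z^3 .$$
Then $\PP(\dist(0,G_k)\le R_k)\le2^{-k}L_k^{1/k-2}$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{far}
\dist(0,G_k)>R_k\quad\text{for all large }k .
\end{equation}
In particular, the family of all the tubes is almost surely locally finite.

Let $F$ be the union, over $k\geq 1$, of those tubes of $G_k$ that are at distance at least $1$ from $\bigcup_{j>k}G_j$. It is a stationary closed set. Its inclusions are tubes at distance at least $1$ from each other, so it is admissible, with any $\delta<1$. For $0<p<2$,
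$$\E\diam(I_{0,F})^p\le\sum_k(2L_k)^p\,2^{-k}L_k^{1/k-2}<\infty .$$

\subsubsection*{The effective conductivity is finite}

Define $\Theta_0=\id$ and
$$\Theta_k(y)=\Theta_{k-1}(y)+\psi_k\big(\Theta_{k-1}(y)-\omega_k\big).$$
The field $\Theta_k-\id$ is smooth and stationary, has bounded derivatives, and satisfies $|\Theta_k-\id|<R_{k+1}$. In particular, $\E\na\Theta_k=\mathrm{Id}$. The map $\Theta_{k-1}$ sends each tube of $G_k$ into its $R_k$-neighborhood. By ii), $\Theta_k$ is constant on this tube, and then so is $\Theta_l$ for all $l\ge k$.

The map $\Theta_{k-1}$ depends only on $\omega_1,\dots,\omega_{k-1}$. Integrating first in $\omega_k$ and using ii), we get
$$\E|\na\Theta_k(0)|^2\le\E\Big[\big(1+|\na\psi_k(\Theta_{k-1}(0)-\omega_k)|\big)^2|\na\Theta_{k-1}(0)|^2\Big]\le(1+2^{-k})^2\,\E|\na\Theta_{k-1}(0)|^2 .$$
So for $\xi\in\R^3$, the fields $\na(\xi\cdot\Theta_k)$ are bounded in $L^2_{pot}$. A weak limit point $Y\in L^2_{pot}$ has mean $\xi$ and vanishes on $\mF$. For all $Z\in\mathcal V^2_{sol}$,
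$$|\xi|^2=\E\,Y\cdot(\xi+Z)\le\|Y\|_{L^2(\Omega)}\,\|1_{\Omega\setminus\mF}(\xi+Z)\|_{L^2(\Omega)} .$$
By \eqref{defB}, $B^0$ is positive definite.

\subsubsection*{Failure of homogenization}

Fix $\omega$ satisfying \eqref{far}, put $b=2+\delta_0$, and let $k$ be large. Let $y_k$ be the point of $\omega_k+L_k\Z^3$ that lies in $[-L_k,0)^2\times[L_k,2L_k)$, and set
$$N_k=(y_k)_3+\tfrac34L_k+b\in\big[\tfrac74L_k,3L_k\big],\qquad\eps_k=1/N_k .$$
The tubes of $y_k+S_k$ lie in $B(0,4L_k)$. Since $R_j\ge1+4L_k$ for $j>k$, \eqref{far} shows that they are inclusions of $F$. They are contained in $Q_{N_k}\subset N_kU$, at distance greater than $\delta_0$ from $\pa Q_{N_k}$. Hence $\eps_k(y_k+S_k)\subset F^{\eps_k}$.

Extend $u^{\eps_k}$ by zero outside $U$, and let $v(y)=u^{\eps_k}(\eps_k(y_k+y))$. This function is constant on each tube of $S_k$. As $U\subset\{x_3<1\}$, it vanishes for $y_3\ge\frac34L_k+b$. With $\Pi^k=\eps_k(y_k+L_k\Pi)$, property iii) gives
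\begin{equation}\label{grounded}
\int_{\Pi^k}|u^{\eps_k}|^2\le2^{-k}\,b\,(\eps_kL_k)^2\int_U|\na u^{\eps_k}|^2\to0 .
\end{equation}
The cubes $\Pi^k\subset Q_1$ have side at least $\frac1{12}$. Along a subsequence, they all contain a fixed cube, and $u^{\eps_k}$ converges weakly. The limit vanishes on that cube. It cannot solve \eqref{target}, whose right-hand side is $1-\lambda>0$.

\subsubsection*{The case of equal spheres}

For each tube $T$ of each $S_k$, fix a chain of balls $T^\circ\subset T$ as in Lemma \ref{lem_chain}. Let $F^\circ$ be obtained from $F$ by replacing every tube with the corresponding translated chain. It is an admissible set, and each of its clusters lies in an inclusion of $F$. This gives the moment bounds. Since $F^\circ\subset F$, formula \eqref{defB} shows that the matrix $B^0$ of $F^\circ$ is positive definite.

Let $v$ be as above, now for the set $F^\circ$. It is constant on each ball of the chains in $S_k$. Let $c_T$ be the constants given by Lemma \ref{lem_chain}. Let $\vartheta_T$ be a $2$-Lipschitz function with values in $[0,1]$, equal to $1$ on the core of $T$ and to $0$ outside $T$. The function
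$$\tilde v=v-\sum_{T\subset S_k}\vartheta_T\,(v-c_T)$$
satisfies the hypotheses of Lemma \ref{lem_cell} iii), and $\|\tilde v-v\|_{H^1}\le C\|\na v\|_{L^2}$ on $(0,L_k)^3$. Therefore
$$\int_{L_k\Pi}v^2\le C\big(2^{-k}bL_k^2+1\big)\int_{(0,L_k)^3}|\na v|^2 .$$
The left-hand side of \eqref{grounded} again tends to $0$, and we conclude as before. This completes the proof of Theorem \ref{thm_counter}. \qed

\appendix
\section{An integral over the gaps}

\begin{lemma}\label{lem_gap}
Assume {\rm(G1)--(G2)}, and let $2\rho=\min(\delta,\frac12)$. For two inclusions $I\ne J$, with distance functions $d_I$ and $d_J$,
$$\int_{\{d_I+d_J\le2\rho\}}\frac{dy}{(d_I+d_J)^2}\le C\sum_{e:\,I\overset e\leftrightarrow J}\mu_e,$$
where $C$ depends only on $a$.
\end{lemma}

\begin{proof}
Suppose that $d_I(y)+d_J(y)\le t\le2\rho$. Let $p\in I$ and $p'\in J$ be nearest points to $y$. As $|p-p'|\le t\le\delta$, they belong to pieces $I_\alpha$ and $J_\beta$ that define an edge $e$ with $|e|\le t$. In the coordinates of (G2) for this edge, $z(p')\le0\le a\,r(p)^2\le z(p)$, whence $z(p)\le t$ and $r(p)\le\sqrt{t/a}$. So $y$ lies in the cylinder $\{|z|\le2t,\ r\le t+\sqrt{t/a}\}$. It follows that
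$$M(t):=|\{d_I+d_J\le t\}|\le Ct^2\ \sharp\{e:\ I\overset e\leftrightarrow J,\ |e|\le t\}.$$
The integral in the statement equals
$$\frac{M(2\rho)}{(2\rho)^2}+2\int_0^{2\rho}\frac{M(t)}{t^3}\,dt\le C\sum_{\substack{e:\,I\overset e\leftrightarrow J\\|e|\le2\rho}}\Big(1+\ln\frac{2\rho}{|e|}\Big).$$
Since $|e|\le2\rho\le\frac12$, each term is at most $C\mu_e$.
\end{proof}

\section{Chains of balls}

\begin{lemma}\label{lem_chain}
Every tube $T$ contains a finite union $T^\circ$ of disjoint closed balls of radius $\frac12$, which satisfies {\rm(G2)} with absolute constants and has the following property. If $v\in H^1(T)$ is constant on each ball, there is $c_T\in\R$ such that
$$\int_T|v-c_T|^2\le C\int_T|\na v|^2,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\ell\ge20\pi$ be the length of the curve of $T$, and $g=\exp(-\ell^3)$. Place points $z_1,\dots,z_n$ successively along the curve, with $|z_{i+1}-z_i|=1+g$, and stop when the remaining arc has length between $2$ and $4$. Then $n\le\ell$. Let $T^\circ$ be the union of the balls $\overline B(z_i,\frac12)$. By the bound on the reach, two balls with $|i-j|\ge2$ are at distance at least $\frac12$. So (G2) holds with $a=1$, $N_0=2$ and a small absolute $\delta$.

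Let $c_i$ be the value of $v$ on the $i$-th ball. A line parallel to $z_{i+1}-z_i$, at distance $r\le\frac14$ from these two points, crosses the gap between the two balls along a segment of length at most $g+4r^2$. This segment is contained in $T$. Hence
$$\int_T|\na v|^2\ge|c_{i+1}-c_i|^2\int_0^{1/4}\frac{2\pi r\,dr}{g+4r^2}\ge\frac{\ell^3}C\,|c_{i+1}-c_i|^2,$$
and therefore
$$\sum_i|c_i-c_1|^2\le n^3\max_i|c_{i+1}-c_i|^2\le C\int_T|\na v|^2 .$$
Let $T_i$ be the set of points of $T$ whose projection on the curve is within arc length $3$ of $z_i$. These sets cover $T$ with bounded overlap. They are uniformly bi-Lipschitz images of a fixed cylinder, and $T_i$ contains the $i$-th ball. By the Poincar\'e inequality, $\int_{T_i}|v-c_i|^2\le C\int_{T_i}|\na v|^2$. Summing over $i$ proves the lemma with $c_T=c_1$.
\end{proof}

\end{document}
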